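\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\MM}{\mathcal{M}}

\title{\bfseries Leaves, shadows, and the halo of a measured lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A geodesic ray is exotic for a measured lamination $\LL$ if its transverse measure is finite, although it keeps meeting $\LL$ and is asymptotic to no leaf. Torkaman and Zhang proved that, on a hyperbolic surface of finite area, the endpoints of such rays form an uncountable subset of the circle at infinity unless $\LL$ is a multicurve. We give a short proof by nested arcs on that circle. It uses no train tracks, symbolic coding or flat structures, and it produces a Cantor set of endpoints.
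\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of a theorem of Torkaman and Zhang on geodesic rays that cross a measured lamination infinitely often, but with finite total measure.

\paragraph{Exotic rays and the halo.}
Throughout, $X=\Gamma\backslash\HH$ is a complete hyperbolic surface of finite area, $\LL$ is a compactly supported measured geodesic lamination on $X$, and $\tL$ is its preimage in $\HH$. We write $I(\LL,r)$ for the transverse measure of a geodesic ray $r$ in $\HH$. Following \cite{TZ1}, the ray $r$ and its projection to $X$ are called \emph{exotic} if
\begin{itemize}[topsep=1mm, itemsep=0mm]
    \item $I(\LL,r)<\infty$;
    \item the endpoint of $r$ in $S^1=\partial\HH$ is not an endpoint of a leaf of $\tL$; and
    \item every subray of $r$ meets $\tL$.
\end{itemize}
The endpoints of all exotic rays make up the \emph{halo} $h\tL\subset S^1$. Our goal is the following result, which is \cite[Theorem~1.2]{TZ1} and contains \cite[Theorem~1.1]{TZ1}.

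\begin{thm}[Torkaman--Zhang]\label{thm:main}
If $\LL$ is a multicurve, then $h\tL$ is empty. Otherwise $h\tL$ is uncountable.
\end{thm}

We obtain it in a slightly more precise form:

\begin{thm}\label{thm:cantor}
Let $o\in\HH$ lie over a non-closed leaf of $\LL$, and let $\epsilon>0$. There is a Cantor set $C\subset S^1$ such that, for every $p\in C$, the ray from $o$ to $p$ is exotic and has transverse measure at most $\epsilon$.
\end{thm}

\paragraph{Scheme of the proof.}
Seen from $o$, a leaf hides an open arc of $S^1$, its \emph{shadow}. A lift of a non-closed leaf is \emph{cheap} if it can be reached from $o$ by crossing measure less than $\epsilon$. There are three steps.
\begin{enumerate}[topsep=1mm, itemsep=0mm]
    \item By compactness, any open arc around an endpoint of a cheap leaf contains the shadows of uncountably many cheap leaves (Proposition~\ref{prop:many}).
    \item Two of these shadows must overlap, so one of them again contains an endpoint of a cheap leaf. The first step can therefore be repeated inside it (Corollary~\ref{cor:two}).
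    \item The resulting nested shadows shrink to points of the halo. Rays to these points have finite measure because the leaves are cheap, and they are asymptotic to no leaf because leaves do not cross (\S\ref{sec:halo}).
\end{enumerate}

\paragraph{Notes and references.}
Two proofs of Theorem~\ref{thm:main} are given in \cite{TZ1}. Both encode rays by words, and concatenate words that occur in no leaf. The first uses a sequence of approximating train tracks, a theorem that asymptotic train paths share a tail, and a comparison of polynomial with exponential word growth. The second uses a quadratic differential, and compares flat and hyperbolic codings. The idea of making summably small jumps between leaves, far apart from one another, is taken from that paper; see also the proof of \cite[Theorem~7.2]{TZ1}. Here Steps 2 and 3 replace the coding, and no broken ray has to be straightened. On the other hand, we obtain no explicit words. The theorem reappears in \cite{TZ2}, where the ideas of a constructive proof are applied to geodesic planes in hyperbolic $3$-manifolds.

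There is also a related picture for $\mathbb{R}$-trees. Coulbois, Hilion and Lustig \cite[\S7]{CHL}, interpreting a map of Levitt and Lustig \cite{LL}, explain for surfaces with boundary how rays of finite measure give points in the metric completion of the dual tree. They note that such rays need not end where leaves do. It is folklore that a tree with dense branch points which is a countable union of segments is incomplete, by Baire's theorem; see \cite{GL} for background on such trees. Our nested arcs were suggested by that argument, but we need neither the tree nor any description of the complementary regions of $\LL$.

Lemma~\ref{lm:null} is standard, and we include its proof. The limiting argument in Proposition~\ref{prop:many} is the usual convergence property of a discrete group \cite{GM}, which we verify directly.

\section{Background}\label{sec:background}
In this section we fix notation and prove one lemma about sets of leaves of measure zero.

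\paragraph{Measured laminations.}
The lamination $\LL$ is a compact union of disjoint simple geodesics, with a transverse measure of full support. We regard the transverse measure as a $\Gamma$-invariant measure $\mu$ on the set of leaves of $\tL$. For an open or closed set $A\subset\HH$, put
$$m(A)=\mu\{\text{leaves of $\tL$ that meet $A$}\}.$$
Then $m(A)$ is finite if $A$ is bounded, and positive if $A$ is open and meets $\tL$. For a geodesic ray $r$ not contained in a leaf, $I(\LL,r)=m(r)$.

The only result on laminations that we quote is the textbook fact that $\LL$ is a finite disjoint union of compact sublaminations, in each of which every leaf is dense (see \cite[\S1.7]{PH} or \cite[\S8.3]{Mar}). Thus $\LL$ has finitely many closed leaves, and the union of the other leaves is compact. Let $\MM\subset\tL$ be the preimage of this union. It is empty exactly when $\LL$ is a multicurve, and it has two properties:
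\begin{enumerate}[label=(\alph*), topsep=1mm, itemsep=0mm]
    \item\label{it:compact} $\MM=\Gamma Q$ for some compact set $Q\subset\MM$;
    \item\label{it:open} a small enough disk about a point of $\MM$ meets no leaf of $\tL$ outside $\MM$.
\end{enumerate}
All disks are open hyperbolic disks.

\paragraph{Sets of measure zero.}
The following lemma is where we use that the leaves of $\MM$ project to non-closed geodesics.

\begin{lm}\label{lm:null}
\begin{enumerate}[label=\normalfont{(\arabic*)}, topsep=1mm, itemsep=0mm]
    \item Each leaf of $\MM$ has $\mu$-measure zero. Hence $m(D)\to0$ as a disk $D$ shrinks to its center $x\in\MM$.
    \item For each $z\in S^1$, the set of leaves of $\MM$ ending at $z$ has $\mu$-measure zero.
\end{enumerate}
\end{lm}
\begin{proof}
(1) A leaf $\ell$ of $\MM$ is unbounded, so it meets $gQ$ for infinitely many $g\in\Gamma$. The corresponding leaves $g^{-1}\ell$ are distinct, since $\ell$ does not cover a closed geodesic. They all meet $Q$ and have the same measure, which must be zero as $m(Q)<\infty$. As $D$ shrinks to $x$, the set of leaves meeting $D$ decreases to the single leaf through $x$, so $m(D)\to0$.

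(2) Use the upper half plane with $z=\infty$. If the statement fails, then for some $R$ the vertical leaves of $\MM$ over $[-R,R]$ have measure $a>0$. They all meet each horizontal segment $[-R,R]+ki$, $k\ge1$, whose hyperbolic length is $2R/k$. By \ref{it:compact}, suitable $\Gamma$-translates of a subsequence of these segments converge to a point $x\in\MM$. Then $m(D)\ge a$ for every disk $D$ about $x$, contradicting (1).
\end{proof}

\section{Cheap leaves and their shadows}\label{sec:shadows}
In this section we prove the inductive step of the construction. Fix $o\in\MM$ and $\epsilon>0$, and use the Poincar\'e disk model centered at $o$.

\paragraph{Cheap leaves.}
The \emph{cost} of a leaf $\ell$ of $\MM$ is $c(\ell)=m([o,x])$, where $x\in\ell$. This does not depend on $x$, because the leaves meeting $[o,x]$ are $\ell$, the leaf through $o$, and those separating $o$ from $\ell$. A geodesic that meets one side of a triangle meets another, so
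\begin{equation}\label{eq:triangle}
c(\ell')\le c(\ell)+m(D)\qquad\text{whenever $\ell$ and $\ell'$ both meet a disk $D$.}
\end{equation}
A leaf $\ell$ of $\MM$ is \emph{cheap} if $c(\ell)<\epsilon$. The leaf through $o$ has cost zero by Lemma~\ref{lm:null}(1), so it is cheap. An open arc of $S^1$ is \emph{active} if it contains an endpoint of a cheap leaf.

\paragraph{Shadows.}
For a leaf $\ell$ not through $o$, the \emph{shadow} $S(\ell)$ is the shorter open arc of $S^1$ between the endpoints of $\ell$. Thus $p\in S(\ell)$ exactly when the ray $[o,p)$ crosses $\ell$. Note that the length of $S(\ell)$, like the Euclidean diameter of $\ell$, tends to zero if and only if the hyperbolic distance $d(o,\ell)$ tends to infinity.

\begin{prop}\label{prop:many}
Every active arc $U$ contains the closures of the shadows of uncountably many cheap leaves.
\end{prop}
\begin{proof}
Let $\ell$ be a cheap leaf with an endpoint $p\in U$, and take points $x_k\in\ell$ tending to $p$. By \ref{it:compact}, after passing to a subsequence, there are $g_k\in\Gamma$ with
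$$g_k^{-1}x_k\to x\in\MM\qquad\text{and}\qquad g_k^{-1}o\to z\in\HH\cup S^1.$$
Since $d(o,x_k)\to\infty$, we have $z\in S^1$. By \ref{it:open} and Lemma~\ref{lm:null}(1), there is a disk $D$ about $x$ that meets only leaves of $\MM$ and has $m(D)<\epsilon-c(\ell)$. Discarding finitely many $k$, we may assume that $x_k\in g_kD$. By \eqref{eq:triangle}, every leaf meeting $g_kD$ is then cheap.

Let $\mathcal{A}$ be the set of leaves that meet $D$ and do not end at $z$. By Lemma~\ref{lm:null}(2), $\mu(\mathcal{A})=m(D)>0$, so $\mathcal{A}$ is uncountable by Lemma~\ref{lm:null}(1). For $\lambda\in\mathcal{A}$ we have
$$d(o,g_k\lambda)=d(g_k^{-1}o,\lambda)\to\infty,$$
because $z$ is not an endpoint of $\lambda$. So the Euclidean diameter of the cheap leaf $g_k\lambda$ tends to zero. This leaf passes within a bounded hyperbolic distance of $x_k$, so both of its endpoints tend to $p$. Hence for each $\lambda\in\mathcal{A}$ there is a $k$ with $\overline{S(g_k\lambda)}\subset U$. As $\mathcal{A}$ is uncountable, a single $k$ serves for uncountably many $\lambda$.
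\end{proof}

\begin{cor}\label{cor:two}
Let $U$ be an active arc and $\delta>0$. There are two cheap leaves whose shadows are active, have length less than $\delta$, and have disjoint closures contained in $U$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:many}, $U$ contains both endpoints of some cheap leaf. Choose disjoint open arcs $U_0,U_1\subset U$ of length less than $\delta$ around these two points. Both are active, so the proposition applies to each $U_i$. The uncountably many open arcs it provides cannot be pairwise disjoint. When two distinct shadows overlap, one of them contains an endpoint of the other. So for each $i$, some cheap leaf has an active shadow with closure in $U_i$.
\end{proof}

\section{A Cantor set in the halo}\label{sec:halo}
In this section we iterate Corollary~\ref{cor:two} to prove both theorems.

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
Start with any open arc around an endpoint of the leaf through $o$. It is active. Applying Corollary~\ref{cor:two} repeatedly, we obtain at stage $n\ge1$ a family of $2^n$ active shadows of cheap leaves, of length less than $1/n$ and with disjoint closures. Each of them contains the closures of two shadows of stage $n+1$. The points that lie in a shadow of every stage therefore form a Cantor set $C$.

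Let $p\in C$ and $r=[o,p)$. There are cheap leaves $\ell_n$ whose shadows contain $p$ and have length tending to zero. The ray $r$ crosses $\ell_n$ at a point $y_n$, and $d(o,y_n)\ge d(o,\ell_n)\to\infty$. So every subray of $r$ meets $\tL$, and
$$I(\LL,r)=\lim_{n\to\infty}m([o,y_n])=\lim_{n\to\infty}c(\ell_n)\le\epsilon.$$
Finally, suppose that a leaf of $\tL$ joins $p$ to a point $q\neq p$. For large $n$ we have $p\in S(\ell_n)$ and $q\notin\overline{S(\ell_n)}$. This leaf then crosses the leaf $\ell_n$, which is impossible. Hence $r$ is exotic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\LL$ is not a multicurve, it has a non-closed leaf, so $h\tL$ contains a Cantor set by Theorem~\ref{thm:cantor}. If $\LL$ is a multicurve, each crossing adds at least the smallest of its finitely many positive weights to $I(\LL,r)$. A ray of finite measure thus either lies in a leaf or meets $\tL$ only finitely many times. In neither case is it exotic.
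\end{proof}

\end{document}
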